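\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\fX}{{\mathfrak{X}}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\mZ}{{\mathbb Z}}

\begin{document}

\title{Invariant partitions and return equivalence of Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hurder and Lukina proved that two minimal equicontinuous Cantor actions of finitely generated groups are return equivalent if they are locally quasi-analytic and have the same topological full group. We give a short proof which uses no orbit cocycles, and which shows that local quasi-analyticity can be dropped. We also give a short proof of their theorem that the actions of Noetherian groups are locally quasi-analytic. As an application, we classify all minimal equicontinuous Cantor actions of finitely generated groups by their topological full groups, and recover the classification of nil-solenoids.
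\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

A weak solenoid, in the sense of McCord \cite{McCord1965}, fibers over a closed manifold, and the fundamental group of the base acts on the Cantor fiber. Clark, Hurder and Lukina \cite{CHL2019} showed that the return equivalence class of this action is a topological invariant of the solenoid, and in some cases a complete one. Hurder and Lukina \cite{HL2020} then showed that the topological full group determines the return equivalence class, provided that the actions satisfy a unique continuation property. The aim of this note is to give a simpler proof of that theorem, in which unique continuation plays no role. We begin with the definitions needed to state it.

A \emph{Cantor action} $(\fX,G,\Phi)$ is a homomorphism $\Phi \colon G \to \Homeo(\fX)$, where $\fX$ is a Cantor space with a compatible metric $d$. We abbreviate $\Phi(g)(x)$ to $g \cdot x$. The action is \emph{minimal} if all orbits are dense. It is \emph{equicontinuous} if to each $\e > 0$ there corresponds $\delta > 0$ such that $d(x,y) < \delta$ implies $d(g \cdot x, g \cdot y) < \e$ for every $g \in G$.

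A non-empty clopen set $U \subset \fX$ is \emph{adapted} if each translate $g \cdot U$ is either equal to $U$ or disjoint from it. Its \emph{stabilizer} and its \emph{holonomy group} are
$$G_U = \{ g \in G \mid g \cdot U = U\} \ , \qquad \cH_U(\Phi) = \{ \Phi(g)|U \mid g \in G_U\} \subset \Homeo(U) \ .$$

\begin{defn}\label{def-re}
Cantor actions $(\fX_1,G_1,\Phi_1)$ and $(\fX_2,G_2,\Phi_2)$ are \emph{return equivalent} if $h \, \cH_{U_1}(\Phi_1) \, h^{-1} = \cH_{U_2}(\Phi_2)$ for some adapted sets $U_i \subset \fX_i$ and some homeomorphism $h \colon U_1 \to U_2$.
\end{defn}

\begin{defn}\label{def-tfg}
The \emph{topological full group} $[[\fX,G,\Phi]]$ is the group of those homeomorphisms of $\fX$ which agree, in a neighborhood of each point, with some element of $\Phi(G)$.
\end{defn}

Two actions are \emph{continuously orbit equivalent} if a homeomorphism conjugates one topological full group onto the other. For free minimal equicontinuous actions of finitely generated groups, Cortez and Medynets \cite[Theorem~3.3]{CM2016} proved that this implies return equivalence; related rigidity theorems are due to Li \cite{Li2018}. The main theorem of \cite{HL2020} replaces freeness by local quasi-analyticity, which is recalled in Definition~\ref{def-lqa}.

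\begin{thm}\cite[Theorem~1.5]{HL2020}\label{thm-HL}
Two minimal, equicontinuous, locally quasi-analytic actions of finitely generated groups on a Cantor space $\fX$ are return equivalent if their topological full groups are equal.
\end{thm}

Hurder and Lukina later showed that it is enough for one of the two actions to be equicontinuous and stable \cite{HL2021}, or merely equicontinuous and locally quasi-analytic \cite[Theorem~4.1]{HL2022}. In \cite[Section~3]{HL2025} they quote the result for locally quasi-analytic actions, and handle general actions by a separate argument for the invariant studied there. We have not found the general case in the literature. It is our first main result, and it contains Theorem~\ref{thm-HL} and the two extensions just cited.

\begin{thm}\label{thm-main1}
Let $(\fX,G_1,\Phi_1)$ and $(\fX,G_2,\Phi_2)$ be Cantor actions of finitely generated groups with $[[\fX,G_1,\Phi_1]] = [[\fX,G_2,\Phi_2]]$, and let $\Phi_1$ be equicontinuous. Then for each $\e > 0$ there is a finite partition $\cP$ of $\fX$ into clopen sets of diameter less than $\e$, invariant under both actions, such that
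\begin{equation}\label{eq-main}
\{ \Phi_1(g)|U \mid g \in G_1\} = \{ \Phi_2(g)|U \mid g \in G_2\} \quad \text{for every } U \in \cP \ .
\end{equation}
In particular, each $U \in \cP$ is adapted to both actions and $\cH_U(\Phi_1) = \cH_U(\Phi_2)$, so the actions are return equivalent.
\end{thm}

The proofs in \cite{HL2020,HL2022} start by passing to an adapted set on which one action is topologically free. A dense set of free orbits is then used to show that the orbit function is a cocycle. On a smaller adapted set this cocycle is shown to be a homomorphism, and it remains to check that the homomorphism descends to the holonomy groups and is bijective there.

None of these steps is needed. Definition~\ref{def-re} concerns only restrictions of maps, so it does not matter which group element represents a given restriction. We choose one invariant partition which is fine enough for the generators of both groups, and obtain the two inclusions in \eqref{eq-main} by induction on word length. The whole proof consists of Lemmas~\ref{lem-partition} and \ref{lem-words} and the first proof in Section~\ref{sec-coe}, and it quotes no other result. The induction itself is an idea of Cortez and Medynets; see Remark~\ref{rmk-credit}.

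The second main theorem of \cite{HL2020} also has a short proof, which does not use equicontinuity.

\begin{thm}\label{thm-main2}
Every minimal Cantor action of a Noetherian group is locally quasi-analytic.
\end{thm}

Following \cite{HL2020}, we say that two minimal Cantor actions have \emph{virtually isomorphic} full groups if there are adapted sets $U_i$ such that the actions of the stabilizers on $U_1$ and on $U_2$ have isomorphic topological full groups. Combining Theorem~\ref{thm-main1} with the reconstruction theorem of Medynets \cite{Medynets2011} gives the following classification.

\begin{thm}\label{thm-main3}
Let $(\fX_1,G_1,\Phi_1)$ and $(\fX_2,G_2,\Phi_2)$ be minimal equicontinuous Cantor actions of finitely generated groups.
\begin{enumerate}
\item The topological full groups are isomorphic if and only if the actions are return equivalent by means of adapted sets $U_1, U_2$ whose stabilizers have the same index in $G_1$ and $G_2$.
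\item The topological full groups are virtually isomorphic if and only if the actions are return equivalent.
\end{enumerate}
\end{thm}

Part (1) extends \cite[Corollary~4.3]{CM2016} from free actions to arbitrary ones, and part (2) removes local quasi-analyticity from \cite[Theorem~4.6]{HL2020}. In Section~\ref{sec-solenoids} we deduce the classification of nil-solenoids. Appendix~\ref{sec-examples} shows that neither finite generation nor equicontinuity can be omitted from Theorem~\ref{thm-main1}.

\section{Locally quasi-analytic actions}\label{sec-lqa}

In this section, we prove Theorem~\ref{thm-main2}. The later proofs do not depend on it. The following property comes from the work of \'Alvarez L\'opez and Candel \cite{ALC2009}, and we use it in the form of \cite[Definition~2.1]{HL2020}.

\begin{defn}\label{def-lqa}
A Cantor action $(\fX,G,\Phi)$ is \emph{locally quasi-analytic} if the following holds for some $\e > 0$. Whenever $V \subset U$ are non-empty open sets with $\diam(U) < \e$, two elements of $\Phi(G)$ which agree on $V$ also agree on $U$.
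\end{defn}

A group is \emph{Noetherian} if every non-empty family of its subgroups has a maximal member. Finitely generated virtually nilpotent groups are examples. The proof in \cite{HL2020} builds an infinite ascending chain of pointwise stabilizers of open sets. We use the same subgroups, but start from a maximal one.

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
For a non-empty open set $W$, let $K_W \subset G$ be the subgroup of elements fixing $W$ pointwise. Choose $W$ so that $K_W$ is maximal among these subgroups. For each $g \in G$, the conjugate $K_{g \cdot W} = g K_W g^{-1}$ is also maximal. Hence $K_V = K_{g \cdot W}$ for every non-empty open set $V \subset g \cdot W$.

By minimality the translates of $W$ cover $\fX$. Let $\e$ be a Lebesgue number of this cover. If $V \subset U$ are as in Definition~\ref{def-lqa}, then $U \subset g \cdot W$ for some $g$. If $\Phi(g_1)$ and $\Phi(g_2)$ agree on $V$, then $g_2^{-1} g_1 \in K_V = K_{g \cdot W}$, so they agree on $U$.
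\end{proof}

\section{Invariant partitions}\label{sec-partitions}

In this section, we prove the two lemmas on which Theorem~\ref{thm-main1} rests. A \emph{partition} of $\fX$ will mean a finite partition into non-empty clopen sets, called its \emph{cells}. It is \emph{$G$-invariant}, for a subgroup $G \subset \Homeo(\fX)$, if each element of $G$ maps each cell onto a cell.

The first lemma is the standard coding argument, as in \cite[Proposition~3.1]{HL2020}. We include the proof for completeness.

\begin{lemma}\label{lem-partition}
If $G \subset \Homeo(\fX)$ acts equicontinuously, then every open cover of $\fX$ is refined by a $G$-invariant partition.
\end{lemma}

\begin{proof}
As $\fX$ is a Cantor space, some partition $\cQ$ refines the cover. Write $x \sim y$ if, for every $g \in G$, the points $g(x)$ and $g(y)$ lie in the same cell of $\cQ$. This is a $G$-invariant equivalence relation, and each class lies in a cell of $\cQ$. Distinct cells of $\cQ$ are a positive distance apart, so equicontinuity gives $\delta > 0$ such that $d(x,y) < \delta$ implies $x \sim y$. Thus the classes are open. By compactness there are finitely many, and they form the required partition.
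\end{proof}

\begin{lemma}\label{lem-words}
Let $G, H \subset \Homeo(\fX)$ be subgroups, let $T = T^{-1}$ generate $H$, and let $\cP$ be a $G$-invariant partition. Suppose that on each cell, each element of $T$ agrees with some element of $G$. Then on each cell, each element of $H$ agrees with some element of $G$. In particular, $\cP$ is $H$-invariant.
\end{lemma}

\begin{proof}
Fix a cell $U$, and argue by induction on word length, starting from the identity. Suppose that $h|U = g|U$ with $h \in H$ and $g \in G$, and let $t \in T$. The set $g(U)$ is a cell, so $t$ agrees on it with some $g' \in G$. Then $th|U = g'g|U$, which completes the induction. Finally, $h|U = g|U$ implies $h(U) = g(U) \in \cP$.
\end{proof}

\begin{remark}\label{rmk-credit}
{\rm
Cortez and Medynets use this induction in the proof of \cite[Theorem~3.3]{CM2016}, to show that the orbit cocycle of free actions is constant on the cells of a fine partition. For free odometers, the elements of the full group whose cocycle is constant on cells are known to form a subgroup; see Matui \cite[Proposition~2.1]{Matui2013} and \cite[Section~4]{CM2016}. The closest precedent for non-free actions is \cite[Proposition~3.1]{HL2022}, where a pair of nearby points is followed along a word in order to transfer equicontinuity from one action to the other. What we add is that the induction can be applied to restrictions of maps, in both directions and on a single partition, and that this alone gives return equivalence.
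}
\end{remark}

\section{Full groups and return equivalence}\label{sec-coe}

In this section, we prove Theorem~\ref{thm-main1} and then derive Theorem~\ref{thm-main3} from it.

\begin{proof}[Proof of Theorem~\ref{thm-main1}]
Put $G = \Phi_1(G_1)$ and $H = \Phi_2(G_2)$, and choose finite symmetric generating sets $S \subset G$ and $T \subset H$. The full groups are equal and $S \cup T$ is finite. So every point has an open neighborhood of diameter less than $\e$ on which
\begin{enumerate}
\item[(a)] each element of $T$ agrees with some element of $G$, and
\item[(b)] each element of $S$ agrees with some element of $H$.
\end{enumerate}
By Lemma~\ref{lem-partition}, the cover by these neighborhoods is refined by a $G$-invariant partition $\cP$. Then (a) and (b) hold on every cell of $\cP$.

By (a) and Lemma~\ref{lem-words}, each element of $H$ agrees on each cell with an element of $G$, and $\cP$ is $H$-invariant. Because of this invariance and (b), Lemma~\ref{lem-words} applies again with $G$ and $H$ interchanged. So each element of $G$ agrees on each cell with an element of $H$. This proves \eqref{eq-main}.

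A cell $U$ is adapted to both actions, since both permute the cells. The holonomy groups $\cH_U(\Phi_1)$ and $\cH_U(\Phi_2)$ consist of the maps with image $U$ on the two sides of \eqref{eq-main}, so they are equal. Thus the identity map of $U$ is a return equivalence.
\end{proof}

Two further results of \cite[Sections~3 and 4]{HL2022} can be read off from the theorem.

\begin{cor}\label{cor-transfer}
In the situation of Theorem~\ref{thm-main1}, the action $\Phi_2$ is equicontinuous, and it is locally quasi-analytic if and only if $\Phi_1$ is.
\end{cor}

\begin{proof}
Given $\e > 0$, let $\cP$ be as in the theorem and let $\delta$ be a Lebesgue number of $\cP$. Two points at distance less than $\delta$ share a cell, and hence so do their images under each $\Phi_2(g)$. This proves equicontinuity. If Definition~\ref{def-lqa} holds for one action with constant $\e$, then two of its elements which agree on a non-empty open subset of a cell agree on the whole cell. By \eqref{eq-main} the same is true of the other action, which therefore satisfies the definition with constant $\delta$.
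\end{proof}

To pass from equal full groups to isomorphic ones we use, as in \cite{HL2020}, the following theorem of Medynets \cite{Medynets2011}. The formulation is that of \cite[Theorem~4.2]{CM2016}.

\begin{thm}\label{thm-medynets}
Let $(\fX_1,G_1,\Phi_1)$ and $(\fX_2,G_2,\Phi_2)$ be minimal Cantor actions of countable groups. Every group isomorphism $[[\fX_1,G_1,\Phi_1]] \to [[\fX_2,G_2,\Phi_2]]$ is conjugation by a homeomorphism $\fX_1 \to \fX_2$.
\end{thm}

If $U$ is adapted to a minimal action $(\fX,G,\Phi)$, then its translates cover $\fX$ and are pairwise equal or disjoint. So they form a partition with $[G:G_U]$ cells, and this index is finite.

\begin{proof}[Proof of Theorem~\ref{thm-main3}]
(1) Suppose that the full groups are isomorphic. By Theorem~\ref{thm-medynets} we may assume that $\fX_1 = \fX_2$ and that the full groups are equal. Let $U$ be a cell of the partition $\cP$ in Theorem~\ref{thm-main1}. The identity of $U$ is a return equivalence. By minimality, the stabilizer of $U$ has index $|\cP|$ in both groups.

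For the converse we use the construction in \cite[Theorem~3.3(2)]{CM2016}, and omit $\Phi_1, \Phi_2$ from the notation. Let $h \colon U_1 \to U_2$ be a return equivalence, and let $n$ be the common index. Write $\fX_1 = \bigsqcup_{j=1}^n a_j \cdot U_1$ and $\fX_2 = \bigsqcup_{j=1}^n b_j \cdot U_2$, with $a_j \in G_1$ and $b_j \in G_2$. Define a homeomorphism $F \colon \fX_1 \to \fX_2$ by $F = b_j h a_j^{-1}$ on $a_j \cdot U_1$.

Given $g \in G_1$ and $j$, let $k$ satisfy $g a_j \cdot U_1 = a_k \cdot U_1$. Then $a_k^{-1} g a_j$ stabilizes $U_1$, so $h (a_k^{-1} g a_j) h^{-1} = c|U_2$ for some $c \in G_2$. On $b_j \cdot U_2$ we get $F g F^{-1} = b_k c b_j^{-1}$. Hence $F$ conjugates the first full group into the second. By symmetry, $F^{-1}$ conjugates the second into the first.

(2) A return equivalence $U_1 \to U_2$ conjugates the holonomy groups, and therefore their topological full groups. So the full groups are virtually isomorphic.

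Conversely, suppose that the actions of the stabilizers on adapted sets $U_1$ and $U_2$ have isomorphic full groups. The stabilizers have finite index, so they are finitely generated. They act equicontinuously on the Cantor spaces $U_i$, and also minimally, because an element of $G_i$ which maps one point of $U_i$ into $U_i$ stabilizes $U_i$. By (1), these restricted actions are return equivalent by means of adapted sets $W_i \subset U_i$. Any $g \in G_i$ with $g \cdot W_i \cap W_i \ne \emptyset$ stabilizes $U_i$. Hence $W_i$ is adapted to $\Phi_i$, with the same holonomy group as for the restricted action. So $\Phi_1$ and $\Phi_2$ are return equivalent.
\end{proof}

\section{Application to weak solenoids}\label{sec-solenoids}

In this section, we recover the classification of nil-solenoids in \cite[Theorem~1.8]{HL2020}. As in that paper, the topological input comes from \cite{CHL2019}.

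A \emph{weak solenoid} $\cS$ is the inverse limit of a tower $\cdots \to M_2 \to M_1 \to M_0$ of finite coverings, each of degree at least $2$, of closed connected manifolds. The finitely generated group $\pi_1(M_0)$ acts on a fiber of $\cS \to M_0$ by the \emph{monodromy action}, which is a minimal equicontinuous Cantor action. The leaf through a point of the fiber is the covering of $M_0$ associated to the isotropy group of that point.

A closed manifold $M$ is \emph{strongly Borel} if it is aspherical, and every closed manifold homotopy equivalent to a finite cover of $M$ is homeomorphic to that cover. Closed aspherical manifolds with nilpotent fundamental group have this property; see \cite[Section~1]{CHL2019}. A \emph{nil-solenoid} is a weak solenoid over such a manifold which has a simply connected leaf. We quote the following results in the form used in \cite[Section~5]{HL2020}.

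\begin{thm}\cite[Theorems~1.1 and 1.5]{CHL2019}\label{thm-CHL}
Homeomorphic weak solenoids have return equivalent monodromy actions. The converse holds for two weak solenoids whose bases are strongly Borel and of equal dimension, and each of which has a simply connected leaf.
\end{thm}

\begin{cor}\label{cor-solenoids}
Let $\cS_1$ and $\cS_2$ be weak solenoids with strongly Borel bases, each having a simply connected leaf; for instance, two nil-solenoids. They are homeomorphic if and only if their monodromy actions have virtually isomorphic full groups.
\end{cor}

\begin{proof}
By Theorems~\ref{thm-main3}(2) and \ref{thm-CHL}, it suffices to show that return equivalence forces the bases to have equal dimension. Let $U_1 \to U_2$ be a return equivalence. A simply connected leaf gives an orbit with trivial isotropy groups, and this orbit meets $U_i$ by minimality. So the stabilizer of $U_i$ acts faithfully on $U_i$, and the two stabilizers are isomorphic. The corresponding finite covers of the bases are closed aspherical manifolds with isomorphic fundamental groups. They are therefore homotopy equivalent, and homology with $\mZ/2\mZ$ coefficients shows that their dimensions agree.
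\end{proof}

\appendix

\section{Examples}\label{sec-examples}

The first example lies outside the scope of Theorem~\ref{thm-HL}. The other two concern the hypotheses of Theorem~\ref{thm-main1}.

\begin{ex}[Branch groups]\label{ex-branch}
{\rm
Let $G$ be a finitely generated branch group, such as the Grigorchuk group, acting on the boundary of its rooted tree \cite{BGS2003}. The action is minimal and equicontinuous. Every cylinder set contains the support of a non-trivial element, so the action is not locally quasi-analytic. Theorem~\ref{thm-main1} and Corollary~\ref{cor-transfer} still apply: every action of a finitely generated group which is continuously orbit equivalent to this one is equicontinuous and return equivalent to it.
}
\end{ex}

\begin{ex}[Finite generation]\label{ex-fg}
{\rm
Both groups must be finitely generated, even if one action is free. Let $\fX = \mZ_2$ be the $2$-adic integers, and let $G$ be generated by $a(x) = x+1$. For $n \geq 1$, let $t_n(x) = x + 2^n$ on the ball $2^n \mZ_2$, and $t_n(x) = x$ elsewhere. Let $H$ be generated by $a$ and all the $t_n$. Each $t_n$ is an isometry and lies in the full group of $G$. So both actions are minimal and equicontinuous, and they have the same full group.

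A set $U$ adapted to $H$ contains a ball $m + 2^n \mZ_2$ with $m \in \mZ$. The element $a^m t_{n+1} a^{-m}$ preserves $U$, moves $m$, and fixes $m + 2^n$. Thus no holonomy group of $H$ acts freely, while every holonomy group of $G$ does. The actions are not return equivalent.
}
\end{ex}

\begin{ex}[Equicontinuity]\label{ex-equi}
{\rm
Let $a \in \Homeo(\fX)$ have all its non-zero powers minimal, as is the case for a Sturmian shift. Choose a non-empty clopen set $V$ disjoint from $a(V)$. Let $t$ be the involution equal to $a$ on $V$, to $a^{-1}$ on $a(V)$, and to the identity elsewhere. The groups $G = \langle a \rangle$ and $H = \langle a, t \rangle$ are finitely generated and have the same full group. An adapted set for either group is preserved by a non-zero power of $a$, so it equals $\fX$. The only holonomy groups are therefore $G$ and $H$ themselves. As $H$ has torsion and $G$ does not, the actions are not return equivalent.
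}
\end{ex}

\end{document}
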